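# Scattering for the four-dimensional Zakharov system at and above the ground state energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candy and Nakanishi proved scattering for the 4D Zakharov system in the open potential well below the ground state. We prove global existence and scattering, without symmetry, in three larger regions: the closed well, which includes the threshold energy; an explicit family of momentum-dependent wells, on which the energy is unbounded; and, for given bounds on the mass and the wave norm, a range of energies strictly above these thresholds.

## 1. Introduction

We study solutions $z=(u,V)$ in $\mathcal H=H^1(\mathbb R^4)\times L^2(\mathbb R^4)$ of
$$i\partial_tu+\Delta u=(\operatorname{Re}V)u,\qquad i\partial_tV+|\nabla|V=-|\nabla||u|^2. \tag{1.1}$$
Put
$$n=\operatorname{Re}V,\quad \phi=-|\nabla|^{-1}\operatorname{Im}V,\quad v=\nabla\phi,\quad \rho=|u|^2,\quad j=\operatorname{Im}(\bar u\nabla u).$$
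Then $n_t=-\operatorname{div}v$, $\phi_t=-n-\rho$, $\rho_t=-2\operatorname{div}j$ and $\|V\|_2^2=\|n\|_2^2+\|v\|_2^2$. With $J=\int j$ and $\Pi=\int nv$, the conserved quantities are
$$M=\int\rho,\qquad P=J+\Pi,\qquad E=\|\nabla u\|_2^2+\tfrac12\|V\|_2^2+\int n\rho .$$
Our $M$ and $E$ are twice those in [C]. Let
$$Q=(1+|x|^2/8)^{-1},\qquad Q_{\lambda,a}=\lambda Q(\lambda(\cdot-a)),\qquad Q_\lambda=Q_{\lambda,0},$$
$$\sigma=\|\nabla Q\|_2=\|Q^2\|_2,\qquad E_Q=E(Q,-Q^2)=\sigma^2/2 .$$
Note that $Q\notin L^2$.

Write $U(t)=(e^{it\Delta},e^{it|\nabla|})$ and $D(I)=L^2_t(I;W^{1/2,4}_x)$. A solution *scatters* if it is global and $\|u\|_{D(\mathbb R)}<\infty$. In that case $U(-t)z(t)$ converges in $\mathcal H$ as $t\to\pm\infty$ [C, Theorem 1.3].

### Previous results

Small data scattering is due to Bejenaru, Guo, Herr and Nakanishi [BGHN]. The large data theory concerns the open well
$$E<E_Q,\qquad \|V\|_2<\sigma. \tag{1.2}$$
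In this region, Guo and Nakanishi [GN1] proved radial scattering, and Candy, Herr and Nakanishi [CHN2] proved global existence without symmetry. Candy [C] showed that failure of scattering would produce a minimal solution that is precompact modulo translations. Candy and Nakanishi [CN] excluded that solution in 2026, proving scattering in all of (1.2).

To my knowledge [CN] is the best previous result, and neither global existence nor scattering was known at $E=E_Q$, even for radial data. Threshold dynamics are known for the energy-critical NLS [DM, MMMZ] and for the radial 3D Zakharov system [GN2].

### New results

For $b\in\mathbb R^4$ with $|b|<1$, define
$$E_b=E-b\cdot P+\tfrac14|b|^2M,\qquad \Omega_b=\{z\in\mathcal H:\ E_b(z)\le(1-|b|)E_Q,\ \|V\|_2\le\sigma\}.$$

**Theorem A.** *For every $|b|<1$, every solution with data in $\Omega_b$ is global and scatters. In particular, this holds if $M>0$ and*
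$$\|V(0)\|_2\le\sigma,\qquad |P|<E_Q+\frac M2,\qquad E\le E_Q+\frac{(|P|-E_Q)_+^2}{M}.$$

The second statement follows by taking $b$ in the direction of $P$, with $|b|=2(|P|-E_Q)_+/M$.

The case $b=0$ settles the threshold: **a solution with $E\le E_Q$ scatters if and only if $\|V(0)\|_2\le\sigma$.** For necessity, a scattering solution with $u\neq0$ has $\lim\|V(t)\|_2^2<2E$. It therefore enters $\Omega_0$, which is invariant by Lemma 1 below. The case $u=0$ is trivial.

For $b\ne0$ the energy is unbounded on $\Omega_b$. For example, take $(e^{ib\cdot x/2}f,0)$ with $f$ real, $\|\nabla f\|_2^2=(1-|b|)E_Q$ and $\|f\|_2$ large.

**Theorem B.** *Let $|b|<1$, $m>0$ and $0<B<\sigma$. There are $\varepsilon>0$ and $C<\infty$ such that every solution whose data satisfy*
$$M\le m,\qquad \|V(0)\|_2\le B,\qquad E_b\le(1-|b|)E_Q+\varepsilon$$
*is global and scatters, with $\|u\|_{D(\mathbb R)}\le C$.*

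With $b=0$, this gives scattering strictly above the ground state energy, with no condition on the momentum. The constant $\varepsilon$ is not explicit. The uniform bound fails at $B=\sigma$:

**Theorem C.** *For every $m>0$, $\ \sup\{\|u\|_{D(\mathbb R)}: z(0)\in\Omega_0,\ M\le m\}=\infty$.*

### Method

At the threshold, $\|V(t)\|_2$ may approach $\sigma$, where the uniform Strichartz estimate behind [CHN2, C, CN] is unavailable. The main new step, Proposition 9, shows that non-scattering solutions never do this.

The overall scheme is that of Kenig and Merle [KM], as implemented in [C]. The virial estimate near the ground state follows an idea of Duyckaerts and Merle [DM]. The passage from Theorem A to Theorem B is in the spirit of [KMV]. The division of the rigidity argument into subsonic and supersonic motion is due to [CN]; we give a direct proof valid in $\Omega_b$.

## 2. Quoted results

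System (1.1) is locally well-posed in $\mathcal H$, with uniqueness for $u\in L^2_{t,\rm loc}W^{1/2,4}$, continuous dependence, and persistence of regularity [CHN1]. Conservation laws and localized identities therefore extend from smooth solutions to solutions in $\mathcal H$.

Let $w_\lambda=P_\lambda w$ ($\lambda\in2^{\mathbb N}$) and $\dot P_\nu$ ($\nu\in2^{\mathbb Z}$) denote the inhomogeneous and homogeneous Littlewood–Paley projections. The $S^s$ norm is the $\ell^2$ sum of
$$\|w_\lambda\|_{S^s_\lambda}=\lambda^s\big(\|w_\lambda\|_{L^\infty_tL^2_x}+\|w_\lambda\|_{L^2_tL^4_x}+\lambda^{-1}\|(i\partial_t+\Delta)w_\lambda\|_{L^2_{t,x}}\big).$$
We also use the translation-invariant spaces $\underline S^s\subset S^s$ and $\underline W^0\subset W^0\subset L^\infty_tL^2_x$ of [C, §2.2]. Free evolution maps $H^s\times L^2$ boundedly into $\underline S^s\times\underline W^0$. We omit the superscripts in $S^{1/2},\underline S^{1/2},W^0,\underline W^0$. One has $S\subset D$.

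Extension by free solutions shows that the restriction norm $S^s(I)$ is equivalent, uniformly in $I$, to the expression above with all time norms taken over $I$. Finally, put
$$\|w\|_{Y}=\sup_{\lambda\in2^{\mathbb N}}\lambda^{-4}\|w_\lambda\|_{L^\infty_{t,x}}\lesssim\|w\|_{L^\infty_tL^2_x},\qquad [f]_Y=\|e^{it\Delta}f\|_{Y(\mathbb R)},$$
$$\mathcal T_Vw=-i\int_0^te^{i(t-s)\Delta}(\operatorname{Re}V)w\,ds,\qquad \mathcal N(w',w)=-i\int_0^te^{i(t-s)|\nabla|}|\nabla|\operatorname{Re}(\bar w'w)\,ds .$$

The following facts hold on any interval $I\ni0$, with constants independent of $I$. Here $A<\infty$ and $B<\sigma$. Numbers refer to [C], where several of these results are taken from [CHN1, CHN2].

**(F1)** (Theorem 2.4 and the energy inequalities in §2.3.) For $0\le s<1$,
$$\|\mathcal T_Vw\|_{\underline S^s}\lesssim\|V\|_W\|w\|_{S^s},\qquad \|\mathcal N(w',w)\|_{\underline W}\lesssim\|w'\|_S\|w\|_S .$$

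**(F2)** (Theorems 2.3 and 2.4.) If $V=e^{it|\nabla|}g$ with $\|g\|_2\le B$, and $w\in S$, then $\|w\|_S\lesssim_B\|w-\mathcal T_Vw\|_S$. This is the uniform Strichartz estimate applied to
$$(i\partial_t+\Delta-\operatorname{Re}V)\mathcal T_Vw=(\operatorname{Re}V)(w-\mathcal T_Vw).$$

**(F3)** (Theorem 4.1.) For some $\theta>0$,
$$\|\mathcal T_Vw\|_S\lesssim(\|V\|_Y\|w\|_Y)^\theta(\|V\|_{\underline W}\|w\|_{\underline S^{3/4}})^{1-\theta},$$
$$\|\mathcal N(w',w)\|_W\lesssim(\|w'\|_Y\|w\|_Y)^\theta(\|w'\|_{\underline S}\|w\|_{\underline S^{3/4}})^{1-\theta}.$$

**(F4)** (Corollary 4.4.) Let $\|\zeta\|_Z=\|\zeta\|_{L^\infty_tL^2_x}+\|(i\partial_t+\Delta)\zeta\|_{L^1_tL^2_x+L^2_tL^{4/3}_x}$, and suppose $\|w_\lambda\|_{\underline S^0_\lambda}\le1$. Then
$$\|\dot P_\nu(\bar\zeta w_\lambda)\|_{L^1_tL^{7/4}_x}\lesssim\nu^{-2/7}\|\zeta\|_Z .$$
If $\nu\le\lambda$, then also
$$\|w_\lambda\dot P_\nu e^{it|\nabla|}h\|_{L^2_{t,x}}\lesssim\nu(\nu/\lambda)^{1/4}\|h\|_2 .$$

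**(F5)** (Corollaries 3.4 and 5.1, and §3.3.) Let $\|u(0)\|_{H^1}\le A$, $\|V(0)\|_2\le B$ and $\delta>0$. Suppose $e^{it\Delta}u(0)$ is sufficiently small in $Y(I)$ or in $D(I)$, in terms of $A,B,\delta$. Then the solution exists on $I$, and $\|z-U(t)z(0)\|_{S\times W}\le\delta$.

**(F6)** (Theorem 3.1.) If a solution satisfies $\|u\|_{L^\infty_tH^1}+\|u\|_D\le A$ and $\|V\|_{L^\infty_tL^2}\le B$, then
$$\|z\|_{\underline S^{3/4}\times\underline W}\lesssim_{A,B}\inf_t\|z(t)\|_{H^{3/4}\times L^2}.$$

**(F7)** (Theorem 3.3.) Let $\|\Psi\|_S\le A$ and $\|\Phi\|_{L^\infty_tL^2}\le B$. Suppose $(\Psi,\Phi)$ solves (1.1) up to errors whose Duhamel integrals have norm at most $\epsilon\le\epsilon(A,B)$ in $S\times W$. If $z(0)\in\mathcal H$ is $\epsilon$-close to $(\Psi,\Phi)(0)$ in $H^{1/2}\times L^2$, then $z$ exists on $I$ and $\|z-(\Psi,\Phi)\|_{S\times W}\lesssim_{A,B}\epsilon$.

**(F8)** (Theorem 6.1 and Lemma 6.2.) A bounded sequence in $\mathcal H$ has a subsequence with a decomposition
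$$z_k=\sum_{i\le N}\mathfrak g^i_k\omega^i+r^N_k,\qquad \mathfrak g^i_k\omega=U(-t^i_k)\omega(\cdot-x^i_k),\qquad \omega^i=(f^i,g^i)\ne0,$$
into $N^*\le\infty$ profiles, with these properties.

- Either $t^i_k\equiv0$ or $t^i_k\to\pm\infty$. For $i\ne l$, $|t^i_k-t^l_k|+|x^i_k-x^l_k|\to\infty$.
- $\lim_{N\to N^*}\limsup_k\|U(t)r^N_k\|_{Y\times Y}=0$. Consequently $(\mathfrak g^i_k)^{-1}r^N_k\rightharpoonup0$ for $i\le N$.
- $E(z_k)=\sum_{i\le N}E(\mathfrak g^i_k\omega^i)+E(r^N_k)+o(1)$.

By the weak convergence, the $\mathfrak g$-invariant quadratic forms $M$, $P$, $\|\nabla u\|_2^2$ and $\|V\|_2^2$ decouple in the same way.

Moreover, fix $V\in\underline W$ and $w,w'\in S$. When the two arguments of $\mathcal T_Vw$ or $\mathcal N(w',w)$ are translated apart in space-time, these expressions tend to zero in $S$ and $W$ respectively.

## 3. Variational and virial estimates

Fix $|b|<1$. Put $y=\|n\|_2/\sigma$ and, for $c\in\mathbb R^4$,
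$$K_c=\|\nabla(e^{-ic\cdot x/2}u)\|_2^2=K_0-c\cdot J+\tfrac14|c|^2M,\qquad \kappa_c=K_c+\int n\rho .$$
The sharp Sobolev inequality reads $\sigma\|\rho\|_2\le K_c$. Since $|\Pi|\le\|n\|_2\|v\|_2\le\frac12\|V\|_2^2$, we have
$$\kappa_c\ge(1-y)K_c,\qquad E_b=\kappa_b+\tfrac12\|V\|_2^2-b\cdot\Pi\ge\kappa_b+\tfrac{1-|b|}2\|V\|_2^2. \tag{3.1}$$
Hence on $\Omega_b$,
$$0\le(1-y)K_b\le\kappa_b\le\tfrac12(\sigma^2-\|V\|_2^2). \tag{3.2}$$

For two members $Q_1,Q_2$ of the family $\{Q_{\lambda,a}\}$, the equation $-\Delta Q=Q^3$ gives
$$\|\nabla(Q_1-Q_2)\|_2^2=\int(Q_1^3-Q_2^3)(Q_1-Q_2)\le\|Q_1^2-Q_2^2\|_2^2. \tag{3.3}$$
We also use the Bianchi–Egnell inequality [BE]:
$$\inf_{\alpha\in\mathbb C,\lambda,a}\|\nabla(f-\alpha Q_{\lambda,a})\|_2^2\lesssim\|\nabla f\|_2^2-\sigma\|f\|_4^2. \tag{3.4}$$

It is stated in [BE] for real $f$. For complex $f$, normalize $\|\nabla f\|_2=1$ and assume the right side $\epsilon^2$ is small. Choose the phase so that $f=f_1+if_2$ with $\|f_1\|_4=\|f_2\|_4$. The deficit $\epsilon^2$ is the sum of the deficits of $f_1$ and $f_2$ and of
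$$\sigma(\|f_1^2\|_2+\|f_2^2\|_2-\|f_1^2+f_2^2\|_2)\ge0 .$$
So $f_i=\pm\alpha Q_i+O(\epsilon)$ with a common $\alpha\approx1$, and the parallelogram law gives $\|f_1^2-f_2^2\|_2\lesssim\epsilon$. Now (3.3) yields (3.4).

**Lemma 1.**

(i) *If $z\in\Omega_b$ and $u\ne0$, then $\|V\|_2<\sigma$ and $K_b<\sigma^2$. Hence $\Omega_b$ is invariant under the flow, and $\Omega_b\cap\{M\le m\}$ is bounded in $\mathcal H$.*

(ii) *Let $z_k\in\Omega_b$, $\|V_k\|_2\to\sigma$ and $\inf_kK_b(u_k)>0$. Then $b=0$ and*
$$z_k=(\alpha_kQ_{\lambda_k,a_k},-Q_{\lambda_k,a_k}^2)+o(1)\quad\text{in }\dot H^1\times L^2,\qquad|\alpha_k|\approx1 .$$
*In particular $\|v_k\|_2\to0$. If $M(z_k)$ is bounded, then $\lambda_k\to\infty$.*

(iii) *If $z_k\in\Omega_b$, $M(z_k)\le m$ and $\|V_k\|_2\to\sigma$, then $[u_k]_Y\to0$.*

*Proof.* (i) Suppose $\|V\|_2=\sigma$. By (3.2), $\kappa_b=0$ and $y=1$, so $e^{-ib\cdot x/2}u$ is a Sobolev extremal. This is impossible because $Q\notin L^2$. Now (3.2) gives $K_b\le\sigma^2(1+y)/2<\sigma^2$. Invariance follows from the conservation laws and the continuity of $\|V(t)\|_2$. If $u=0$, then $V$ is a free wave and invariance is clear.

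(ii) By (3.2), $\kappa_b\to0$ and $y\to1$. Thus $\|v_k\|_2\to0$ and $E_b(z_k)\to E_Q$, which forces $b=0$. Since $K_0-\sigma\|\rho\|_2\le\kappa_0\to0$, (3.4) gives the form of $u_k$. Then $\kappa_0\to0$ gives $\int n_kQ_{\lambda_k,a_k}^2\to-\sigma^2$, and hence the form of $V_k$.

The functions $\lambda_k^{-1}u_k(a_k+\cdot/\lambda_k)$ have $L^2$ norm $\lambda_k\|u_k\|_2$, and each of their $\dot H^1$ limit points is a nonzero multiple of $Q\notin L^2$. So $\lambda_k\to\infty$ if the masses are bounded.

(iii) By Cauchy–Schwarz,
$$[f]_Y\lesssim\sup_{\mu\ge1}\mu^{-3}\big\||\xi-b/2|\hat f\big\|_{L^2(|\xi|\le2\mu)}\lesssim K_b(f)^{1/2}.$$
This settles subsequences with $K_b\to0$. For the others use (ii): the first inequality, with $b=0$, shows that $[Q_{\lambda_k,a_k}]_Y\to0$. ∎

Define the virial functional
$$F=2K_0+\tfrac12\|V\|_2^2+\tfrac52\int n\rho .$$
The next lemma extends the variational estimate of [CN] to $\Omega_b$.

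**Lemma 2.** *If $z\in\Omega_b$ and $u\ne0$, then $G:=F-2|J|^2/M-|\Pi|>0$.*

*Proof.* Let $e=\|v\|_2/\sigma$ and $p=\sigma^{-2}\min_cK_c=\sigma^{-2}(K_0-|J|^2/M)>0$. By Sobolev,
$$2G/\sigma^2\ge(4-5y)p+(y-e)^2 .$$
Since $y^2+e^2<1$, this is positive for $y\le4/5$. For $4/5<y<1$, (3.2) gives $p\le(1-y^2-e^2)/(2(1-y))$. Therefore
$$2G/\sigma^2\ge\frac{(1-y)(4+3y)}2-2ye+\frac{3y-2}{2(1-y)}e^2 .$$
This quadratic in $e$ has discriminant $-(5y-4)(y+2)<0$. ∎

On $\Omega_0$, put $\mathsf d=\sigma^2-K_0>0$.

**Lemma 3.** *For $z\in\Omega_0$ there is $q=(e^{i\vartheta}Q_{\lambda,a},-Q^2_{\lambda,a})$ with $\|z-q\|_{\dot H^1\times L^2}\lesssim\mathsf d$. In particular $\|v\|_2\lesssim\mathsf d$. If $y\ge9/10$, then $F\ge\mathsf d/4$.*

*Proof.* The inequality $E\le E_Q$ is equivalent to
$$\sigma^2\|V+\rho\|_2^2+\big(K_0^2-\sigma^2\|\rho\|_2^2\big)\le\mathsf d^2 .$$
For the first claim we may assume $\mathsf d$ is small. By (3.4), $u=\alpha Q_{\lambda,a}+O(\mathsf d)$ in $\dot H^1$, and $K_0=\sigma^2-\mathsf d$ gives $|\alpha|=1+O(\mathsf d)$. Also $V=-\rho+O(\mathsf d)$ in $L^2$, which proves the claim. Finally,
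$$F\ge(2-\tfrac52y)K_0+\tfrac12\sigma^2y^2=\tfrac12(5y-4)\mathsf d+\tfrac12\sigma^2(1-y)(4-y).\qquad∎$$

### The localized virial identity

Fix a smooth radial $0\le\chi\le1$, equal to $1$ on $|x|\le1$ and $0$ on $|x|\ge2$. Put $X=x\chi(x/R)$, $\psi=\frac14\operatorname{div}X$, and
$$\mathcal V_R(z)=\int X\cdot(j+nv)+\tfrac32\int\psi\,n\phi .$$
Local conservation of momentum reads
$$\partial_t(j+nv)_i+\partial_l\big(2\operatorname{Re}(\partial_i\bar u\,\partial_lu)+v_iv_l\big)+\partial_i\big(n\rho+\tfrac12n^2-\tfrac12|v|^2-\tfrac12\Delta\rho\big)=0 .$$
Together with the equations for $n$ and $\phi$, it gives $\frac d{dt}\mathcal V_R=F_R$, where
$$F_R=\int\Big[\partial_lX_i\big(2\operatorname{Re}(\partial_i\bar u\,\partial_lu)+v_iv_l\big)+\tfrac12\psi\big(5n\rho+n^2-|v|^2\big)-2\rho\Delta\psi+\tfrac32\phi\,\nabla\psi\cdot v\Big].$$

Let $\mathsf t_R(z)$ be the sum of the $L^2(|x|>R)$ norms of $\nabla u,n,v$ and the $L^4(|x|>R)$ norms of $u,\phi$. The coefficients of $F_R-F$ are supported in $|x|\ge R$, and $\|\Delta\psi\|_2+\|\nabla\psi\|_4\lesssim1$. So on bounded subsets of $\dot H^1\times L^2$, Hölder's inequality gives
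$$|(F_R-F)(z)-(F_R-F)(z')|\lesssim(\mathsf t_R(z)+\mathsf t_R(z'))\|z-z'\|_{\dot H^1\times L^2}, \tag{3.5}$$
$$|\mathcal V_R|\lesssim R\min(R,M^{1/2})+R\|v\|_2. \tag{3.6}$$

**Lemma 4.** *There are $\eta\in(0,\sigma^2)$ and $R_0>0$ such that for all $z\in\Omega_0$ and $\lambda>0$,*
$$\sigma^2+\int nQ_\lambda^2\le\eta\quad\Longrightarrow\quad F_{R_0/\lambda}(z)\ge\mathsf d/8 .$$

*Proof.* Since $\|V\|_2\le\sigma$,
$$\|V+Q_\lambda^2\|_2^2\le2\Big(\sigma^2+\int nQ_\lambda^2\Big). \tag{3.7}$$
The scaling $(u,V)\mapsto(\lambda u(\lambda\cdot),\lambda^2V(\lambda\cdot))$ preserves $\Omega_0$, so we may take $\lambda=1$. By Lemma 3, it suffices to show that $(F_{R_k}-F)(z_k)=o(\mathsf d_k)$ along a subsequence, whenever $z_k\in\Omega_0$, $V_k\to-Q^2$ and $R_k\to\infty$.

Along a subsequence, either $K_0(u_k)\to0$ or Lemma 1(ii) applies. In both cases, using (3.3) in the second, $z_k$ is precompact in $\dot H^1\times L^2$. Thus $\mathsf t_{R_k}(z_k)\to0$.

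If $\inf\mathsf d_k>0$, apply (3.5) with $z'=0$. If $\mathsf d_k\to0$, apply it with $z'=q_k$ from Lemma 3. Here $F(q_k)=0$ by computation, and $F_{R_k}(q_k)=0$ because $q_k$ is a smooth stationary solution. ∎

## 4. Global existence and dispersed waves

**Lemma 5.** *Let $z_k$ be solutions, uniformly bounded in $\mathcal H$, on intervals $I_k\ni0$ of bounded length. If $[u_k(0)]_Y\to0$, then $\sup_{t\in I_k}[u_k(t)]_Y\to0$.*

*Proof.* Each $P_\lambda u_k(0)$ tends to zero in $L^\infty$. The $H^1$ bound therefore gives $\|u_k(0)\|_3\to0$. The mass identity gives
$$\Big|\frac d{dt}\int\chi\Big(\frac{x-a}R\Big)\rho_k\Big|\lesssim R^{-1}.$$
Letting $k\to\infty$ and then $R\to\infty$, we obtain $\sup_{t\in I_k,\,a}\|u_k(t)\|_{L^2(B(a,1))}\to0$. The inequality $\|u\|_3^3\lesssim\|u\|_{H^1}^2\sup_a\|u\|_{L^2(B(a,1))}$ then gives $\sup_{I_k}\|u_k(t)\|_3\to0$.

By Bernstein's inequality, $[nu]_Y\lesssim\|nu\|_{6/5}\le\|n\|_2\|u\|_3$. Duhamel's formula finishes the proof. ∎

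**Corollary 6.** *Solutions in $\Omega_b$ are global.*

*Proof.* Suppose $u\ne0$ and the forward lifespan $T$ is finite. If $\|V(t_k)\|_2\to\sigma$ for some $t_k\in[0,T)$, then Lemmas 1(iii) and 5, applied backwards from $t_k$, give $[u(0)]_Y=0$. This is impossible, so $\sup_{[0,T)}\|V\|_2<\sigma$.

Since $\|e^{it\Delta}f\|_{D(I)}\lesssim|I|^{1/4}\|f\|_{H^1}$, (F5) now gives a uniform existence time from each $t\in[0,T)$, a contradiction. Negative times are treated identically. ∎

Put
$$\|h\|_*=\sup_{\mu\in2^{\mathbb N}}\mu^{-2}\|h_\mu\|_\infty\lesssim\|h\|_{\dot B^{-2}_{\infty,\infty}}\lesssim\|h\|_2 .$$
The next lemma is a variant of an estimate in [CHN2]. Unlike (F3), it loses no derivatives.

**Lemma 7.** *There is a function $\beta(\epsilon)\to0$ as $\epsilon\to0$ with the following property. If $I=[0,T]$, $V=e^{it|\nabla|}h$, $\|h\|_2\le\sigma$ and $\sup_I\|V(t)\|_*\le\epsilon$, then*
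$$\|\mathcal T_Vw\|_{S(I)}\le\beta(\epsilon)\|w\|_{\underline S(I)} .$$

*Proof.* By (F1) with $s=1/4$ and $s=3/4$, the block $w_\lambda\mapsto P_{\lambda'}\mathcal T_Vw_\lambda$ has norm $O(\min(\lambda/\lambda',\lambda'/\lambda)^{1/4})$ at regularity $1/2$. By Schur's test, it suffices to show that for each fixed $L$, the blocks with $L^{-1}\le\lambda'/\lambda\le L$ tend to zero uniformly as $\epsilon\to0$.

Extend $w$ to $\mathbb R$ and normalize $\|w_\lambda\|_{\underline S^0_\lambda}=1$. Only the pieces $n^\nu=\dot P_\nu\operatorname{Re}V$ with $\nu\lesssim L\lambda$ contribute. Let $\tilde P_\nu$ be a fattened projection and set $H=n^\nu\tilde P_\nu(\bar\zeta w_\lambda)$. By Strichartz duality, the contribution of $n^\nu$ is at most a constant depending on $L$ times
$$\sup_{\|\zeta\|_Z\le1}\|H\|_{L^1(I\times\mathbb R^4)}+\lambda^{-1}\|n^\nu\|_{L^\infty_t(I;L^4_x)}. \tag{4.1}$$

For $\nu\le\lambda$, (F4) gives
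$$\|H\|_{L^1_tL^{4/3}_x}\lesssim\sup_a\|n^\nu w_\lambda(\cdot-a)\|_{L^2_{t,x}}\|\zeta\|_{L^2_tL^4_x}\lesssim\nu(\nu/\lambda)^{1/4},\qquad\|H\|_{L^1_tL^{14/15}_x}\lesssim\nu^{-2/7}.$$
Hölder's inequality with weights $2/9$ and $7/9$ yields $\|H\|_{L^1_{t,x}}\lesssim(\nu/\lambda)^{1/18}$. The second term of (4.1) is $O(\nu/\lambda)$. Hence for $0<\delta<1$, the frequencies $\nu\le\delta\lambda$ contribute $O_L(\delta^{1/18})$ in total.

There remain $O_{\delta,L}(1)$ frequencies, and each satisfies $\|n^\nu\|_{L^\infty(I\times\mathbb R^4)}\lesssim\delta^{-2}\nu^2\epsilon$. Interpolating with $L^2$ gives, on $I$,
$$\|n^\nu\|_{7/3}\lesssim_\delta\nu^{2/7}\epsilon^{1/7},\qquad\|n^\nu\|_4\lesssim_\delta\nu\epsilon^{1/2}.$$
By the first estimate of (F4), (4.1) is $O_{\delta,L}(\epsilon^{1/7})$. Let $\epsilon\to0$ and then $\delta\to0$. ∎

The next result extends (F5) to waves of which only a part has norm below $\sigma$.

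**Proposition 8.** *Given $m>0$ and $0<B<\sigma$, there is $\epsilon_0(m,B)>0$ with the following property. Let $z_k$ be solutions in $\Omega_b$ with $0<M\le m$ and $[u_k(0)]_Y\to0$. Suppose $V_k(0)=g_k+h_k$, where*
$$\|g_k\|_2\le B,\qquad\|h_k\|_2\le\sigma,\qquad\sup_{0\le t\le T_k}\|e^{it|\nabla|}h_k\|_*\le\epsilon_0$$
*and $T_k<\infty$. Then $\|z_k-U(t)z_k(0)\|_{(S\times W)([0,T_k])}\to0$.*

*In particular, if the last hypothesis holds for all $t\ge0$, then $\|u_k\|_{D([0,\infty))}<\infty$ for large $k$.*

*Proof.* We omit $k$ and work on $[0,T]\subset[0,T_k]$. All norms below are finite by Lemma 1(i) and (F6). Write
$$u=u_L+w,\quad u_L=e^{it\Delta}u(0),\qquad V=V_1+V_2+V_3,\quad V_1=e^{it|\nabla|}g,\quad V_2=e^{it|\nabla|}h .$$
Thus $V_3=-\mathcal N(u,u)$. Put $\Theta(T)=\|w\|_{S([0,T])}$, and suppose $\Theta\le1$. By (F1) and (F3), uniformly in $T$,
$$\|V\|_{\underline W}\lesssim1,\qquad\|\mathcal T_Vu_L\|_S=o(1),\qquad\|V_3\|_W\lesssim o(1)+\Theta .$$
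Since $w=\mathcal T_Vu_L+\mathcal T_Vw$, we have
$$w-\mathcal T_{V_1}w=\mathcal T_Vu_L+\mathcal T_{V_2}\mathcal T_Vu_L+\mathcal T_{V_2}\mathcal T_Vw+\mathcal T_{V_3}w .$$
Apply (F2) to the left side. For the third term on the right, use Lemma 7 and $\|\mathcal T_Vw\|_{\underline S}\lesssim\Theta$. For the second and fourth terms, use (F1). This gives
$$\Theta\le C(m,B)\big(o(1)+\beta(\epsilon_0)\Theta+\Theta^2\big).$$

Choose $\epsilon_0$ so that the middle term is absorbed. By §2, $\Theta(T)$ is comparable to a continuous function vanishing at $T=0$. A continuity argument gives $\Theta(T_k)\to0$, and then $\|V_3\|_W\to0$.

For the last assertion, argue by contradiction, choosing $T_k$ with $\|u_k\|_{D([0,T_k])}\ge k$. ∎

## 5. Non-scattering solutions stay away from $\|V\|_2=\sigma$

**Proposition 9.** *For each $m>0$ there is $B<\sigma$ such that every solution in $\Omega_b$ with $M\le m$ and $\|u\|_{D([0,\infty))}=\infty$ satisfies $\sup_t\|V(t)\|_2\le B$.*

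*Proof.* Call a sequence $z_k$ of such solutions *degenerate* if $\|V_k(0)\|_2\to\sigma$. By time translation, it suffices to show that there is no degenerate sequence. We pass to subsequences freely.

By Lemma 1(iii) and (F5), degeneracy is equivalent to $[u_k(0)]_Y\to0$. By Lemma 5, *degeneracy is preserved by bounded time shifts*.

**Step 1: rescaled limits.** Let $z_k$ be degenerate, $\lambda_k\ge1$ and $x_k\in\mathbb R^4$. Put
$$\tilde V_k(\tau,x)=\lambda_k^{-2}V_k(\tau/\lambda_k,x_k+x/\lambda_k).$$
Then $\|\tilde V_k(\tau)\|_2\le\sigma$ and
$$(i\partial_\tau+|\nabla|)\tilde V_k=-|\nabla|\tilde\rho_k,\qquad\|\tilde\rho_k(\tau)\|_2\le\sigma^{-1}K_b(u_k(\tau/\lambda_k))\le\sigma .$$
By Arzelà–Ascoli, we may assume $\tilde V_k(\tau)\rightharpoonup\tilde V(\tau)$ for every $\tau$, with $\tilde V$ weakly continuous. By dominated convergence, $\tilde V$ is a free wave on any interval on which $K_b(u_k(\tau/\lambda_k))\to0$ pointwise.

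*Claim: if $\tilde V(\tau)=e^{i\tau|\nabla|}\varphi$ for all $\tau\ge0$, then $\varphi=0$.*

Suppose $\varphi\ne0$, and put $B^2=\sigma^2-\frac12\|\varphi\|_2^2$. For $L>0$, let
$$h_k=\lambda_k^2(e^{iL|\nabla|}\varphi)(\lambda_k(\cdot-x_k)).$$
Weak convergence gives $\|V_k(L/\lambda_k)-h_k\|_2\le B$ for large $k$. By scaling,
$$\sup_{t\ge0}\|e^{it|\nabla|}h_k\|_*\lesssim\sup_{\tau\ge L}\|e^{i\tau|\nabla|}\varphi\|_{\dot B^{-2}_{\infty,\infty}} .$$
The right side tends to zero as $L\to\infty$, by dispersive decay and density. Since $B$ does not depend on $L$, we can fix $L$ so that Proposition 8 applies at the initial times $L/\lambda_k$. This contradicts $\|u_k\|_{D([0,\infty))}=\infty$.

**Step 2: every degenerate sequence has $K_b(u_k(0))\to0$.** Suppose not. By Lemma 1(ii), $b=0$ and, after translation,
$$\|V_k(0)+Q_{\lambda_k}^2\|_2\to0,\qquad\lambda_k\to\infty .$$
We show that the wave leaves $-Q_{\lambda_k}^2$ and then evolves freely, contradicting Step 1.

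Let $\mu_k(t)=\sigma^2+\int n_k(t)Q_{\lambda_k}^2$. Then $\mu_k(0)\to0$, and by Lemma 3,
$$|\mu_k'|=\Big|\int v_k\cdot\nabla Q_{\lambda_k}^2\Big|\lesssim\lambda_k\|v_k\|_2\lesssim\lambda_k\mathsf d_k\lesssim\lambda_k. \tag{5.1}$$
Let $T_k\in(0,\infty]$ be the first time at which $\mu_k=\eta$, with $\eta$ from Lemma 4. Integrate the virial identity with $R=R_0/\lambda_k$, and use Lemma 4, (3.6) and (5.1). Uniformly for finite $t\in[0,T_k]$, we obtain
$$\max_{[0,t]}\mu_k+\lambda_k\int_0^t\mathsf d_k(s)\,ds\le C\|v_k(t)\|_2+o(1). \tag{5.2}$$

We first check that $T_k<\infty$. Otherwise, with $k$ fixed, (5.2) gives times $t_l\ge0$ with $\mathsf d_k(t_l)\to0$. Lemmas 3 and 1(ii) then give $V_k(t_l)\rightharpoonup0$. Thus $\mu_k(t_l)\to\sigma^2>\eta$, a contradiction.

By (5.1), there is $\tau_0>0$ such that $\mu_k$ needs time at least $\tau_0/\lambda_k$ to rise from $\eta/2$ to $\eta$. Put
$$\delta_*=\inf_{\tau\ge\tau_0}\|\sin(\tau|\nabla|)Q^2\|_2 .$$
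This norm is continuous and positive for $\tau>0$, and it tends to $\sigma/\sqrt2$ as $\tau\to\infty$. Hence $\delta_*>0$.

Choose $0<\eta'\le\eta/2$ with $2\eta'<\delta_*^2$, and let $s_k$ be the first positive time at which $\mu_k=\eta'$. Then $s_k+\tau_0/\lambda_k\le T_k$. So for large $k$, (5.2) gives
$$\|v_k(t)\|_2\ge\frac{\eta'}{2C}\qquad(s_k\le t\le s_k+\tau_0/\lambda_k). \tag{5.3}$$

The sequence $z_k(s_k+\cdot)$ is degenerate. If $s_k\le1$, it is a bounded shift of $z_k$. If $s_k>1$, (5.2) gives a time in $[s_k-1,s_k]$ at which $\mathsf d_k\lesssim\lambda_k^{-1}$. At those times $\|V_k\|_2\to\sigma$ by Lemma 3, and we again make a bounded shift.

Apply Step 1 to this sequence, with scales $\lambda_k$ and $x_k=0$. Let $\varphi=\tilde V(0)$. By (3.7), $\|\varphi+Q^2\|_2\le\sqrt{2\eta'}<\delta_*$. Hence
$$\operatorname{Im}(e^{i\tau|\nabla|}\varphi)\ne0\qquad(\tau\ge\tau_0). \tag{5.4}$$

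For each fixed $\tau$, degeneracy gives $\|V_k(s_k+\tau/\lambda_k)\|_2\to\sigma$. Therefore Lemma 1(ii) shows that
$$\liminf_k\|v_k(s_k+\tau/\lambda_k)\|_2>0\quad\Longrightarrow\quad K_0(u_k(s_k+\tau/\lambda_k))\to0 .$$
So $\tilde V$ is free on $[0,\tau_0]$, by (5.3). It is also free on each component of the open set $\{\tau:\operatorname{Im}\tilde V(\tau)\ne0\}$.

By (5.4), the maximal interval starting at $0$ on which $\tilde V=e^{i\tau|\nabla|}\varphi$ cannot have a finite right endpoint. Step 1 now gives $\varphi=0$, contradicting (5.4).

**Step 3: conclusion.** Let $z_k$ be degenerate, and let $\epsilon_0=\epsilon_0(m,\sigma/2)$. Let $t_k\ge0$ be the first time at which $\|e^{it|\nabla|}V_k(0)\|_*\ge\epsilon_0$. Proposition 8, with $g_k=0$, shows that $t_k<\infty$ for large $k$. It also shows that
$$[u_k(t_k)]_Y\to0,\qquad\|V_k(t_k)\|_*\ge\epsilon_0-o(1).$$
These conclusions are immediate if $t_k=0$. Translate $t_k$ to $0$; the sequence is still degenerate.

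Choose $\lambda_k\in2^{\mathbb N}$ and $x_k$ with $\lambda_k^{-2}|P_{\lambda_k}V_k(0,x_k)|\ge\epsilon_0/2$. The left side is the modulus of the pairing of $\tilde V_k(0)$ with one of two fixed Schwartz functions. Hence $\tilde V(0)\ne0$.

Step 2, applied to the shifted sequences $z_k(\tau/\lambda_k+\cdot)$, gives $K_b(u_k(\tau/\lambda_k))\to0$ for every $\tau$. So $\tilde V$ is a nonzero free wave, contradicting Step 1. ∎

## 6. Extracting a non-scattering profile

Put $\mathcal L=M+E_b$. By (3.1), $\mathcal L(z)\gtrsim_{b,B}\|z\|_{\mathcal H}^2$ whenever $\|V\|_2\le B<\sigma$. We set $\|u\|_{D(\mathbb R)}=\infty$ for solutions that are not global.

**Proposition 10.** *Suppose data $z_k\in\mathcal H$ satisfy*
$$M(z_k)\le m,\qquad\|V_k\|_2\le B<\sigma,\qquad\limsup E_b(z_k)\le(1-|b|)E_Q,\qquad\mathcal L(z_k)\to\ell,$$
*and that the $D(\mathbb R)$ norms of the corresponding solutions tend to $\infty$ or are infinite. Then there is a non-scattering solution $z^*$ in $\Omega_b$ with $\mathcal L(z^*)\le\ell$. Moreover, either $\mathcal L(z^*)<\ell$, or along a subsequence $z_k=\mathfrak g_k\omega+o(1)$ in $\mathcal H$, with $\mathfrak g_k$ as in (F8).*

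*Proof.* The sequence is bounded, so (F8) applies. Write $r^N_k=(w^N_k,h^N_k)$ and $e^i=\lim_kE_b(\mathfrak g^i_k\omega^i)$. By decoupling, all wave components have norm at most $B+o(1)$. Hence by (3.1), every term in
$$\sum_{i\le N}e^i+\limsup_kE_b(r^N_k)\le(1-|b|)E_Q \tag{6.1}$$
is nonnegative.

*Nonlinear profiles.* We construct solutions $z^i$ in $\Omega_b$ with
$$M(z^i)=M(\omega^i),\qquad E_b(z^i)\le e^i,\qquad\|z^i(-t^i_k)-U(-t^i_k)\omega^i\|_{H^{3/4}\times L^2}\to0 .$$
If $t^i_k\equiv0$, take the solution with data $\omega^i$.

Suppose $-t^i_k\to+\infty$; the other case is symmetric. Let $z_{(l)}$ be the solution equal to $U(l)\omega^i$ at time $l$. By (F5), for $l\ge T$ large,
$$\|z_{(l)}-U(t)\omega^i\|_{(S\times W)([T,\infty))}\le\delta(T),\qquad\delta(T)\to0\ \text{ as }T\to\infty .$$
Fix $T_0$ with $B+\delta(T_0)<\sigma$. For $l'>l$, the solutions $z_{(l)}$ and $z_{(l')}$ are $O(\delta(l))$-close at time $l$. So by (F7) they form a Cauchy sequence in $(S\times W)([T_0,\infty))$.

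These solutions are bounded in $\mathcal H$ by (3.1), and $E_b(z_{(l)})\to e^i$. The functional $E_b$ is lower semicontinuous under weak $H^1$ convergence of $u$ and strong $L^2$ convergence of $V$. Thus the limit has the required properties. The convergence in $H^{3/4}$ follows by interpolation.

Suppose some $z^i$ fails to scatter, and take $z^*=z^i$. Decoupling and coercivity of $\mathcal L$ give $\mathcal L(z^*)\le\ell$. Equality forces the other profiles to be absent and the remainder to tend to zero in $\mathcal H$. It remains to exclude the case in which every $z^i$ scatters.

*The wave norm stays below $\sigma$.* If all $f^i$ vanish, then $[u_k]_Y\to0$, and (F5) contradicts the hypothesis. So let $f^{i_0}\ne0$.

The function $\kappa_b(z^{i_0}(t))$ is continuous and positive. Its limits at $\pm\infty$ are the values of $K_b$ at the nonzero Schrödinger scattering states, so they are also positive. Hence it is bounded below by some $\delta>0$. For $N\ge i_0$, (3.1) and (6.1) give
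$$\sum_{i\le N}\sup_t\|V^i(t)\|_2^2+\limsup_k\|h^N_k\|_2^2\le\sigma^2-2\delta. \tag{6.2}$$

Define
$$z^i_k(t,x)=z^i(t-t^i_k,x-x^i_k),\qquad(w,h)=U(t)r^N_k,\qquad(\Psi,\Phi)=\sum_{i\le N}z^i_k+(w,h).$$
Because $z^i$ scatters, the set $\mathcal C^i=\{e^{-it|\nabla|}V^i(t):t\in\mathbb R\}$ is precompact in $L^2$. Also $e^{-it|\nabla|}V^i_k(t)\in\mathfrak g^i_k\mathcal C^i$ for all $t$. Weak convergence is uniform on compact sets of test functions. So by (F8), all cross terms in $\|\Phi(t)\|_2^2$ tend to zero uniformly in $t$. By (6.2),
$$\limsup_k\|\Phi\|_{L^\infty_tL^2_x}^2\le\sigma^2-2\delta .$$

*Stability.* We have $\sum_i\|\omega^i\|_{\mathcal H}^2<\infty$. By (6.2) and $[f]_Y\lesssim\|f\|_2$, (F5) applies to all but finitely many $z^i$. Hence $\sup_i\|u^i\|_D<\infty$, and (F6) gives $\|z^i\|_{\underline S^{3/4}\times\underline W}\lesssim\|\omega^i\|_{\mathcal H}$.

Moreover, $(\Psi,\Phi)(0)-z_k\to0$ in $H^{3/4}\times L^2$. Summing the Duhamel formulas and using (F1) gives, uniformly in $N$,
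$$\limsup_k\|(\Psi,\Phi)\|_{\underline S^{3/4}\times\underline W}\lesssim1+\sum_i\|\omega^i\|_{\mathcal H}^2 .$$

Up to sign, the Duhamel integrals of the errors in (1.1) are
$$\sum_{i\ne l}\mathcal T_{V^i_k}u^l_k+\mathcal T_{\Phi-h}w+\mathcal T_h\Psi,\qquad\sum_{i\ne l}\mathcal N(u^i_k,u^l_k)+\mathcal N(2\Psi-w,w).$$
The sums tend to zero as $k\to\infty$, by (F8). The other terms tend to zero when $k\to\infty$ and then $N\to N^*$, by (F3). So (F7) shows that the solutions with data $z_k$ are global with bounded $D(\mathbb R)$ norms for large $k$. This is a contradiction. ∎

## 7. Rigidity

**Proposition 11.** *There is no solution in $\Omega_b$ with $u\ne0$ such that $\{z(t,\cdot+x(t)):t\ge0\}$ is precompact in $\mathcal H$ for some function $x(t)$.*

*Proof.* Suppose $z$ is such a solution, and put $\xi(t)=\frac2M\int_0^tJ$. We first show that, as $T\to\infty$,
$$\sup_{s\ge0,\ 0\le t\le T}|x(s+t)-x(s)-\xi(s+t)+\xi(s)|=o(T). \tag{7.1}$$
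Let $a(t)=x(s)+\xi(s+t)-\xi(s)$. Then
$$\frac d{dt}\int\chi\Big(\frac{x-a}R\Big)\rho(s+t)=\frac1R\int(\nabla\chi)\Big(\frac{x-a}R\Big)\cdot(2j-\dot a\rho).$$
The field $2j-\dot a\rho$ has integral zero. It is uniformly bounded in $L^1$ and uniformly tight around $x(s+t)$. Subtracting the value of the weight at that point shows that the right side is $o(1/R)$, uniformly in $s$ and $t$.

Take $R=\epsilon T$. The localized mass is then $M-o(1)$ throughout $[0,T]$. By tightness, $|x(s+t)-a(t)|\le3\epsilon T$ for large $T$. This proves (7.1).

Set
$$\gamma_T=\sup_{s\ge0}\frac{|\xi(s+T)-\xi(s)|}T,\qquad\gamma=\limsup_{T\to\infty}\gamma_T<\infty .$$

**Case $\gamma\le1$.** By compactness and Lemma 2, $G(z(t))\ge\delta>0$. Take $a(t)=x(0)+\xi(t)$ and $R=\epsilon T$. By (7.1), tightness and (3.5),
$$\frac d{dt}\mathcal V_R\big(z(t,\cdot+a(t))\big)=F-\dot\xi\cdot P+o(1)$$
uniformly on $[0,T]$ as $T\to\infty$.

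Let $\langle\cdot\rangle$ denote the average over $[0,T]$. Since $P=\langle J\rangle+\langle\Pi\rangle$, (3.6) and Jensen's inequality give
$$C\epsilon+o(1)\ge\langle F\rangle-\tfrac2M|\langle J\rangle|^2-\langle\dot\xi\rangle\cdot\langle\Pi\rangle\ge\Big\langle F-\tfrac2M|J|^2-\gamma_T|\Pi|\Big\rangle\ge\delta-o(1).$$
This is false for small $\epsilon$.

**Case $\gamma>1$.** We show that a supersonic source would radiate unbounded wave energy. Choose intervals $I_k\subset[0,\infty)$ with $|I_k|\to\infty$ on which the average of $\dot\xi$ tends to a vector $c$ with $|c|=\gamma$. Let $\langle\cdot\rangle_k$ denote the average over $s\in I_k$.

For fixed $T$, the function $c_T(s)=(\xi(s+T)-\xi(s))/T$ satisfies $\langle c_T\rangle_k\to c$ and $|c_T|\le\gamma_T$. Thus $\limsup_k\langle|c_T-c|^2\rangle_k\le\gamma_T^2-\gamma^2$, and so
$$\lim_{T\to\infty}\limsup_k\langle|c_T-c|\rangle_k=0. \tag{7.2}$$

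Fix a real nonzero $\alpha\in C_c^\infty((0,\infty))$, and define
$$\Gamma(\tau,x)=\int_{\mathbb R^4}e^{i(x\cdot\omega+\tau|\omega|)}|\omega|^2\alpha(|\omega|)^2\,d\omega,$$
$$H_R(s,\tau)=\iint\Gamma\Big(\tau,\frac{x-x'}R\Big)\rho(s+R\tau,x)\rho(s,x')\,dx\,dx' .$$
The kernel $\Gamma$ is Lipschitz. The wave dispersive estimate gives $|\Gamma|+|H_R|\lesssim(1+|\tau|)^{-3/2}$, which is integrable in $\tau$.

By Duhamel's formula,
$$\Big\|\int_{I_k}e^{-is|\nabla|}|\nabla|\rho(s)\,ds\Big\|_2\le2\sigma .$$
Apply $\alpha(R|\nabla|)$ and expand the square of the norm. For fixed $R$, this shows that
$$\operatorname{Re}\int_0^\infty\int_{I_k\cap(I_k-R\tau)}H_R(s,\tau)\,ds\,d\tau$$
is bounded in $k$. Dividing by $|I_k|$ and using dominated convergence gives
$$\lim_k\operatorname{Re}\int_0^\infty\langle H_R(\cdot,\tau)\rangle_k\,d\tau=0 .$$

For fixed $\tau>0$, tightness, (7.1) and (7.2) give
$$\lim_{R\to\infty}\limsup_k\big\langle|H_R(\cdot,\tau)-M^2\Gamma(\tau,c\tau)|\big\rangle_k=0 .$$
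Using the integrable majorant again, we conclude that $\operatorname{Re}\int_0^\infty\Gamma(\tau,c\tau)\,d\tau=0$.

On the other hand, polar coordinates give $\Gamma(\tau,c\tau)=\int_{\mathbb R}e^{i\tau p}\Lambda(p)\,dp$, where
$$\Lambda(p)=\frac{4\pi}\gamma\int_0^\infty r^4\alpha(r)^2\Big(1-\frac{(p/r-1)^2}{\gamma^2}\Big)_+^{1/2}dr .$$
The function $\Lambda$ is real, continuous and compactly supported. Since $\gamma>1$, we have $\Lambda(0)>0$. Fourier inversion gives $\operatorname{Re}\int_0^\infty\Gamma(\tau,c\tau)\,d\tau=\pi\Lambda(0)>0$, a contradiction. ∎

## 8. Proofs of the theorems

**Proof of Theorem A.** Global existence is Corollary 6. Suppose some solution in $\Omega_b$ does not scatter, and let $\ell\ge0$ be the infimum of $\mathcal L$ over all such solutions.

The time reversal $z(t)\mapsto\bar z(-t)$ exchanges $\Omega_b$ and $\Omega_{-b}$. So Proposition 9 gives $B<\sigma$ such that every non-scattering solution in $\Omega_b$ with $\mathcal L\le\ell+1$ has $\sup_t\|V(t)\|_2\le B$.

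Proposition 10, applied to a minimizing sequence, yields a non-scattering solution $z$ with $\mathcal L(z)=\ell$. Reversing time and replacing $b$ by $-b$ if necessary, we may assume $\|u\|_{D([0,\infty))}=\infty$.

Let $t_k\to\infty$. By Proposition 10 and minimality, along a subsequence,
$$z(t_k)=U(-s_k)\omega(\cdot-x_k)+o(1)\quad\text{in }\mathcal H,$$
where $s_k\equiv0$ or $s_k\to\pm\infty$.

- If $s_k\to-\infty$, then $\|e^{it\Delta}u(t_k)\|_{D([0,\infty))}\to0$. By (F5), $\|u\|_{D([0,\infty))}<\infty$, a contradiction.
- If $s_k\to+\infty$, then $\|e^{it\Delta}u(t_k)\|_{D((-\infty,0])}\to0$. By (F5), $\|u\|_{D((-\infty,t_k])}\to0$. Hence $u=0$, again a contradiction.

Thus $z(t_k,\cdot+x_k)\to\omega$, where $M(\omega)=M(z)>0$.

Let $x(t)$ maximize $a\mapsto\|u(t)\|_{L^2(B(a,1))}$. Then $x(t_k)-x_k$ is bounded along the subsequence above. It follows that $\{z(t,\cdot+x(t)):t\ge0\}$ is precompact. This contradicts Proposition 11. ∎

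**Proof of Theorem B.** If the theorem fails, there are data $z_k$ with
$$M\le m,\qquad\|V_k\|_2\le B,\qquad E_b\le(1-|b|)E_Q+1/k,$$
whose solutions have $D(\mathbb R)$ norm at least $k$. Along a subsequence, Proposition 10 gives a non-scattering solution in $\Omega_b$. This contradicts Theorem A. ∎

**Proof of Theorem C.** For large $R$, let $f=(1-R^{-1/4})\chi(\cdot/R)Q$. Since $\|\nabla((1-\chi(\cdot/R))Q)\|_2\lesssim R^{-1}$, we have
$$E(f,-f^2)=E_Q\Big(1-\big(1-(1-R^{-1/4})^2\big)^2\Big)+O(R^{-1})<E_Q .$$
Also $\|f^2\|_2<\sigma$ and $\|f\|_2^2\le C_0\log R$. Take
$$\lambda^2=\frac{C_0\log R}m,\qquad u(0)=\lambda f(\lambda\cdot),\qquad V(0)=-u(0)^2 .$$
These data lie in $\Omega_0$ and have $M\le m$.

Let $\mu(t)=\sigma^2-\operatorname{Re}\int u(t)Q_\lambda^3$. Then $\mu(0)\lesssim R^{-1/4}$. Since $Q_\lambda^3=-\Delta Q_\lambda$, Cauchy–Schwarz gives $\mu\ge\sigma^2-\sigma K_0^{1/2}\ge\mathsf d/2$. Lemma 3 gives $\|\Delta u-nu\|_{\dot H^{-1}}\lesssim\mathsf d$. Therefore
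$$|\mu'|\le\|\Delta u-nu\|_{\dot H^{-1}}\|\nabla Q_\lambda^3\|_2\le C_1\lambda^2\mu .$$

By Gronwall's inequality, $\mu(t)\lesssim R^{-1/8}$ for $0\le t\le m/(8C_0C_1)$. On this interval, for large $R$,
$$\frac{\sigma^2}2\le\big\||\nabla|^{1/2}u(t)\big\|_4\big\||\nabla|^{-1/2}Q_\lambda^3\big\|_{4/3}\lesssim\lambda^{-1/2}\|u(t)\|_{W^{1/2,4}} .$$
Hence $\|u\|_{D(\mathbb R)}^2\gtrsim m\lambda$, which tends to infinity as $R\to\infty$. ∎
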